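\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon\thinspace}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Classification and stability of Floer-Novikov barcodes]{A short proof of classification and stability for Floer-Novikov barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher and Zhang classified Floer-type complexes over a Novikov field by their barcodes, and proved that the bottleneck distance between barcodes is at most twice the quasiequivalence distance between complexes. We deduce the well-definedness of these barcodes, both classification theorems, and the stability theorem from a single rank inequality, a non-Archimedean version of an argument of Bjerkevik. The proof also removes the factor of two, as Usher and Zhang expected would be possible. Beyond elementary linear algebra it uses only Hall's marriage theorem.
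\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite-dimensional $\R$-filtered chain complex over a field $\mathcal{K}$ splits into one- and two-dimensional pieces, and the filtration levels of these pieces form its barcode \cite{Bar}, \cite{ZC}. The stability theorem of persistent homology \cite{CEH}, \cite{CSGO} says that complexes which are nearly equivalent have nearly equal barcodes.

The complexes of Novikov's and Floer's theories are typically infinite-dimensional over $\mathcal{K}$. Their graded pieces are instead finite-dimensional over the Novikov field $\Lambda=\Lambda^{\mathcal{K},\Gamma}$ of a subgroup $\Gamma\leq\R$. This is the field of formal sums $\sum_{g\in\Gamma}a_gT^g$, with $a_g\in\mathcal{K}$, that have finitely many nonzero terms with exponent below any given bound. Its valuation $\nu\co\Lambda\to\Gamma\cup\{\infty\}$ records the least exponent that occurs. Multiplication by $T^g$ lowers the filtration by $g$, so the position of a bar can only make sense modulo $\Gamma$.

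Usher and Zhang \cite{UZ} built a theory of barcodes in this setting, using a separate argument for each of its main steps. Existence rests on a singular value decomposition, obtained from an elimination algorithm together with a Gram-Schmidt process that relies on the best approximation theorem of \cite{U08}. Independence of choices is proved by an induction involving generalized boundary depths and filtration spectra \cite[Sections 4, 5, 7.1]{UZ}. Homotopy invariance uses a mapping cylinder \cite[Section 7.2]{UZ}. Stability uses all of these, along with duality, split chain maps, a mapping cone, and two filtrations on the cylinder \cite[Section 9]{UZ}. We know of no other complete proof for general $\Gamma$. In this paper existence takes one pivot step and an induction, and the other three steps all follow from Lemma \ref{key}.

For $\Gamma=\{0\}$ there are short proofs of stability due to Bauer and Lesnick \cite{BL}, Bjerkevik \cite{Bj}, and Moy \cite{Moy}. Ours is modeled on Bjerkevik's. He separates finite bars from infinite ones, orders finite bars by the sums of their endpoints, and verifies the hypothesis of Hall's theorem by showing that a certain matrix is triangular and so has full rank. All three proofs sort bars by position, which cannot be done in $\R/\Gamma$. What we add is the observation that the midpoints of the bars still define a non-Archimedean \emph{norm}, and that the matrix in question differs from the identity by a strict contraction for this norm.

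\subsection{Main results and plan of the paper}

We first recall the definitions from \cite{UZ}. An \textbf{orthogonalizable $\Lambda$-space} is a finite-dimensional $\Lambda$-vector space $V$ with a function $\ell\co V\to\R\cup\{-\infty\}$ that admits an \textbf{orthogonal basis}, meaning a basis $(v_i)$ with $\ell(v_i)\in\R$ and
\[ \ell\Big(\sum_i\lambda_iv_i\Big)=\max_i\big(\ell(v_i)-\nu(\lambda_i)\big)\qquad\text{for all }\lambda_i\in\Lambda. \]
It follows that $\ell(\lambda v)=\ell(v)-\nu(\lambda)$ and $\ell(v+w)\leq\max\{\ell(v),\ell(w)\}$. We write $\ell$ for this function on every space. A linear map $f$ has \textbf{shift at most $s$} if $\ell(fv)\leq\ell(v)+s$ for all $v$; it is enough to check this on an orthogonal basis.

A \textbf{Floer-type complex} is a chain complex $C_*=\bigoplus_{k\in\Z}C_k$ of orthogonalizable $\Lambda$-spaces whose boundary operator $\partial$ has shift at most $0$. It need not be bounded in degree. We evaluate $\ell$ only on homogeneous chains (equivalently, $\ell$ is extended to $C_*$ by taking the maximum over degrees).

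\begin{dfn}
Let $\delta\geq0$. A \textbf{$\delta$-quasiequivalence} between Floer-type complexes $C_*$ and $D_*$ consists of chain maps $\Phi\co C_*\to D_*$ and $\Psi\co D_*\to C_*$ of shift at most $\delta$, and degree-one maps $K_C,K_D$ of shift at most $2\delta$, such that
\[ \Psi\Phi-1=\partial K_C+K_C\partial,\qquad \Phi\Psi-1=\partial K_D+K_D\partial. \]
If $K_C$ and $K_D$ are zero we call it a \textbf{$\delta$-isomorphism}. The \textbf{quasiequivalence distance} $d_Q(C_*,D_*)$ is the infimum of the $\delta$ for which a $\delta$-quasiequivalence exists.
\end{dfn}

A \emph{filtered chain homotopy equivalence} is a $0$-quasiequivalence. A \emph{filtered chain isomorphism} is a chain isomorphism that preserves $\ell$ exactly. This is the same as a $0$-isomorphism, for which $\ell(c)=\ell(\Psi\Phi c)\leq\ell(\Phi c)\leq\ell(c)$.

\subsubsection{Barcodes}
Let $A\co V\to W$ be a linear map of rank $r$ between orthogonalizable $\Lambda$-spaces. A \textbf{singular value decomposition} of $A$ is a pair of orthogonal bases $(y_1,\ldots,y_n)$ of $V$ and $(x_1,\ldots,x_m)$ of $W$ with $Ay_i=x_i$ for $i\leq r$ and $Ay_i=0$ for $i>r$. (In \cite{UZ} the first $r$ pairs are also sorted, which has no effect on what follows.)

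\begin{dfn}\label{barcode}
For a Floer-type complex $C_*$, put $Z_k=\ker(\partial|_{C_k})$ and choose a singular value decomposition of $\partial\co C_{k+1}\to Z_k$. The degree-$k$ \textbf{verbose barcode} is the multiset in $(\R/\Gamma)\times[0,\infty]$ formed by the \emph{finite bars} $([\ell(x_i)],\ell(y_i)-\ell(x_i))$ for $i\leq r$ and the \emph{infinite bars} $([\ell(x_i)],\infty)$ for $r<i\leq m$. The second coordinate of a bar is its \emph{length}. Deleting the bars of length zero gives the \textbf{concise barcode} $\mathcal{B}_{C,k}$.
\end{dfn}

We will show that the required decompositions exist and that the barcodes do not depend on them, and we will prove the two classification theorems of \cite{UZ}.

\begin{theorema}
A filtered chain isomorphism between two Floer-type complexes exists exactly when their verbose barcodes agree in every degree.
\end{theorema}

\begin{theoremb}
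A filtered chain homotopy equivalence between two Floer-type complexes exists exactly when their concise barcodes agree in every degree.
\end{theoremb}

\subsubsection{Stability}
Fix $\delta\geq0$. Call a bar \textbf{long} if its length exceeds $2\delta$, and \textbf{short} otherwise. Bars $([a],L)$ and $([a'],L')$ are \textbf{$\delta$-close} if they are both finite or both infinite, and the representatives $a,a'$ can be chosen so that $|a-a'|\leq\delta$ and, in the finite case, also $|(a+L)-(a'+L')|\leq\delta$.

\begin{dfn}
A \textbf{$\delta$-matching} between two multisets of bars is a bijection between submultisets of them that pairs only $\delta$-close bars and leaves only short bars unpaired. It is \textbf{perfect} if it leaves no bar unpaired. The \textbf{bottleneck distance} $d_B(\mathcal{B}_{C,k},\mathcal{B}_{D,k})$ is the infimum of the $\delta$ for which a $\delta$-matching exists,\footnote{The $\delta$-matchings of \cite{UZ} allow an arbitrarily small error in the inequalities defining closeness. They include ours, and each of them is a $\delta'$-matching in our sense for all $\delta'>\delta$. So the distance is the same.} and $d_B(\mathcal{B}_C,\mathcal{B}_D)=\sup_kd_B(\mathcal{B}_{C,k},\mathcal{B}_{D,k})$.
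\end{dfn}

\begin{theorem}\label{isometry}
All Floer-type complexes $C_*,D_*$ over $\Lambda$ satisfy
\[ d_B(\mathcal{B}_C,\mathcal{B}_D)=d_Q(C_*,D_*). \]
\end{theorem}

This contains both parts of \cite[Theorem 1.4]{UZ}, which gives $d_Q\leq d_B\leq2d_Q$ in general, and $d_B(\mathcal{B}_{C,k},\mathcal{B}_{D,k})\leq d_Q$ when $d_Q$ is less than a quarter of the least length in $\mathcal{B}_{D,k}$. Usher and Zhang expected equality, and noted that it holds when $\Gamma$ is trivial or dense. In the remaining case, where $\Gamma$ is infinite cyclic, related isometry theorems for persistence modules over the circle are due to Gao and Zhao \cite{GZ} and to Broomhead and Pirashvili \cite{BP}.

All of the above follows from one statement.

\begin{theorem}\label{main}
Let $\delta\geq0$, and let $C_*,D_*$ be Floer-type complexes whose barcodes are computed from arbitrary singular value decompositions.
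\begin{itemize}
\item[(i)] $C_*$ and $D_*$ are $\delta$-isomorphic if and only if their verbose barcodes admit a perfect $\delta$-matching in every degree.
\item[(ii)] $C_*$ and $D_*$ are $\delta$-quasiequivalent if and only if their concise barcodes admit a $\delta$-matching in every degree.
\end{itemize}
\end{theorem}

For $\Gamma=\{0\}$, an isometry theorem for verbose barcodes corresponding to (i) was proved by M\'emoli and Zhou \cite{MZ}.

Section \ref{svdsect} constructs singular value decompositions. Sections \ref{stabsect} and \ref{convsect} prove the two directions of Theorem \ref{main}, and Section \ref{classsect} reads off the other theorems. The only result that we use without proof is the following.

\begin{theorem}[Hall \cite{Hall}]\label{hall}
Consider a bipartite graph whose two vertex classes have the same finite cardinality. If every subset $S$ of the first class has at least $|S|$ neighbors, then the graph has a perfect matching.
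\end{theorem}

\section{Singular value decompositions}\label{svdsect}

\subsection{Existence}
Two operations produce new orthogonal bases of $V$ from old ones.
\begin{itemize}
\item[(O1)] Replace part of the basis by another orthogonal basis of its span. This is allowed because $\ell(v+w)=\max\{\ell(v),\ell(w)\}$ whenever $v$ and $w$ lie in the spans of disjoint parts of an orthogonal basis.
\item[(O2)] Apply $1+E$, where $E\co V\to V$ has shift at most $0$ and $E^2=0$. Both $1+E$ and its inverse $1-E$ have shift at most $0$, so $1+E$ preserves $\ell$.
\end{itemize}

The next result is \cite[Theorem 3.4]{UZ}, and we keep the pivot rule used there. Clearing both the row and the column of the pivot, as one does for the Smith normal form, makes the Gram-Schmidt process unnecessary. The same two-sided elimination appears in \cite{BB}; see also \cite[Section 4.3]{Ked} for spaces with orthonormal bases.

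\begin{prop}\label{svd}
Every linear map $A\co V\to W$ between orthogonalizable $\Lambda$-spaces has a singular value decomposition.
\end{prop}

\begin{proof}
We induct on $\dim V$. If $A=0$ any orthogonal bases will do. Otherwise take orthogonal bases $(v_j)$ of $V$ and $(w_i)$ of $W$, and write $Av_j=\sum_iA_{ij}w_i$. Renumber so that $\ell(A_{ij}w_i)-\ell(v_j)$ is largest at $(i,j)=(1,1)$, and rescale $w_1$ so that $A_{11}=1$. Maximality within the first column and within the first row says that
\[ \ell(A_{i1}w_i)\leq\ell(w_1)\qquad\text{and}\qquad\ell(A_{1j}v_1)\leq\ell(v_j). \]
So by (O2) both bases stay orthogonal when we replace
\[ w_1\ \text{ by }\ Av_1=w_1+\sum_{i>1}A_{i1}w_i,\qquad v_j\ \text{ by }\ v_j'=v_j-A_{1j}v_1\quad(j>1). \]
Now $Av_j'=\sum_{i>1}(A_{ij}-A_{1j}A_{i1})w_i$, so $A$ restricts to a map from $\mathrm{span}\{v_j'\mid j>1\}$ to $\mathrm{span}\{w_i\mid i>1\}$. This restriction has a singular value decomposition by induction. By (O1), putting $v_1$ and $Av_1$ in front of its two bases gives one for $A$.
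\end{proof}

\subsection{The normal form of a complex}
In Proposition \ref{svd} the vectors $y_{r+1},\ldots,y_n$ form an orthogonal basis of $\ker A$. Hence the cycle spaces $Z_k$ of a Floer-type complex are orthogonalizable, and a second application of the proposition provides the decompositions required by Definition \ref{barcode}.

Fix any such decomposition in each degree, and let the disjoint sets $I_k$ index the bars of the resulting verbose barcodes. Thus $(x_i)_{i\in I_k}$ is an orthogonal basis of $Z_k$, and each finite bar $i\in I_k$ comes with a chain $y_i\in C_{k+1}$ such that $\partial y_i=x_i$. The \emph{endpoints} of the bar $i$ are
\[ a_i=\ell(x_i),\qquad b_i=\begin{cases}\ell(y_i)&\text{if $i$ is finite,}\\ \infty&\text{if $i$ is infinite.}\end{cases} \]

\begin{lemma}[cf. {\cite[Proposition 7.4 and Lemma 4.9]{UZ}}]\label{normal}
The $y_i$ for finite $i\in I_k$, together with the $x_i$ for $i\in I_{k+1}$, form an orthogonal basis of $C_{k+1}$. If $z\in C_{k+1}$ and $\partial z=\sum_i\lambda_ix_i$, then
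\begin{equation}\label{death}
b_i-\nu(\lambda_i)\leq\ell(z)\qquad\text{whenever }\lambda_i\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The chosen basis of $C_{k+1}$ consists of these $y_i$ and an orthogonal basis of $Z_{k+1}$. By (O1) we may replace the latter by $(x_i)_{i\in I_{k+1}}$. Expanding $z$ in the new basis and applying $\partial$ shows that $\lambda_i=0$ for infinite $i$, and that $\lambda_i$ is the coefficient of $y_i$ in $z$ for finite $i$. Orthogonality then gives (\ref{death}).
\end{proof}

\section{Proof of stability}\label{stabsect}

This section proves the ``only if'' parts of Theorem \ref{main}. Fix a $\delta$-quasiequivalence $(\Phi,\Psi,K_C,K_D)$ and a degree $k$. Let disjoint sets $I$ and $J$ index the degree-$k$ verbose barcodes of $C_*$ and $D_*$, and use the notation $x_p,y_p,a_p,b_p$ for $p$ in either set. For $S\subset I$, let $N(S)$ be the set of bars in $J$ that are $\delta$-close to some member of $S$. Define $N(U)\subset I$ for $U\subset J$ in the same way.

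\begin{lemma}\label{key}
If $S\subset I$ consists of long bars, then $|N(S)|\geq|S|$. If $K_C=0$, this holds for every $S\subset I$.
\end{lemma}

By symmetry the lemma also holds with $C_*$ and $D_*$ exchanged. We first explain how it produces the matchings.

\subsection{Constructing the matchings}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{main}]
(i) Here $K_C$ and $K_D$ vanish, so Lemma \ref{key} applies to all subsets of $I$ and of $J$. In particular $|I|=|J|$, and Hall's theorem gives a perfect $\delta$-matching.

(ii) Add dummy elements to the smaller of $I,J$ to obtain sets $I^+,J^+$ of the same size $n$, and declare the dummies to be short. Join $i\in I^+$ to $j\in J^+$ if they are $\delta$-close bars or if both are short. We check Hall's condition for $S\subset I^+$. If $S$ consists of long bars, it follows from Lemma \ref{key}. Otherwise every short element of $J^+$ is a neighbor of $S$, so the set $U\subset J^+$ of non-neighbors of $S$ consists of long bars. Since $N(U)$ is disjoint from $S$, Lemma \ref{key} gives $|U|\leq|N(U)|\leq n-|S|$. Thus $S$ has $n-|U|\geq|S|$ neighbors.

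Take a perfect matching of this graph and discard the pairs in which both elements are short. The remaining pairs are $\delta$-close and cover all long bars. None of them involves a bar of length zero, since a bar that is $\delta$-close to one of length zero is short. So they form a $\delta$-matching of the concise barcodes.
\end{proof}

\subsection{The rank inequality}
Define matrices $P,Q,R$ over $\Lambda$ by
\[ \Phi x_i=\sum_{j\in J}P_{ji}x_j,\qquad\Psi x_j=\sum_{i\in I}Q_{ij}x_i,\qquad R=QP-1. \]
Their nonzero entries satisfy
\begin{gather}
a_j-\nu(P_{ji})\leq a_i+\delta,\qquad b_j-\nu(P_{ji})\leq b_i+\delta,\label{P}\\
a_i-\nu(Q_{ij})\leq a_j+\delta,\qquad b_i-\nu(Q_{ij})\leq b_j+\delta,\label{Q}\\
b_h-\nu(R_{hi})\leq a_i+2\delta.\label{R}
\end{gather}
The first inequality in (\ref{P}) follows from $\ell(\Phi x_i)\leq a_i+\delta$ and orthogonality. The second is vacuous if $b_i=\infty$, and otherwise follows from (\ref{death}) with $z=\Phi y_i$. The same reasoning gives (\ref{Q}). For (\ref{R}), apply (\ref{death}) to $z=K_Cx_i$, whose boundary is $\Psi\Phi x_i-x_i$.

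Define the \textbf{center} of a bar $p$ to be $c_p=(a_p+b_p)/2$ if $p$ is finite, and $c_p=a_p$ if $p$ is infinite. For any set $X$ of bars, give $\Lambda^X$ the filtration function
\[ \mu(\lambda)=\max_{p\in X}\big(c_p-\nu(\lambda_p)\big). \]
Call a matrix $M\co\Lambda^X\to\Lambda^Y$ \textbf{contracting} if $\mu(M\lambda)<\mu(\lambda)$ for all $\lambda\neq0$. Since $X$ and $Y$ are finite, this holds as soon as
\[ c_p-\nu(M_{pq})<c_q\qquad\text{for every nonzero entry }M_{pq}. \]
Differences and products of contracting matrices are contracting. If $M\co\Lambda^X\to\Lambda^X$ is contracting then $1+M$ is injective, because $M\lambda=-\lambda$ implies $\mu(M\lambda)=\mu(\lambda)$.

\begin{proof}[Proof of Lemma \ref{key}]
A finite bar is never $\delta$-close to an infinite one, so we may assume that the bars of $S$ are all of one type, finite or infinite. Write $N=N(S)$, and let $F$ be the set of bars of that type in $J\setminus N$.

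By (\ref{P}) and (\ref{Q}), an entry of $P$ or $Q$ vanishes if its row is indexed by an infinite bar and its column by a finite one. So $Q_{hj}P_{ji}=0$ when $h,i\in S$ and $j$ is of the other type. Writing $M_{YX}$ for the submatrix of $M$ with rows $Y$ and columns $X$, we therefore obtain from $QP=1+R$ that
\begin{equation}\label{block}
Q_{SN}P_{NS}=1+R_{SS}-Q_{SF}P_{FS}.
\end{equation}
We claim that $P_{FS}$, $Q_{SF}$ and $R_{SS}$ are contracting. Then the right side of (\ref{block}) is injective, hence so is $P_{NS}\co\Lambda^S\to\Lambda^N$, and $|N|\geq|S|$ follows.

Let $i\in S$ and $j\in F$ have $P_{ji}\neq0$, and put $g=\nu(P_{ji})\in\Gamma$. If the bars are finite, then by (\ref{P}) both of the numbers
\[ (a_j-g)-a_i\qquad\text{and}\qquad(b_j-g)-b_i \]
are at most $\delta$. Since $i$ and $j$ are not $\delta$-close, one of them is less than $-\delta$. Their sum is therefore negative, which says that $c_j-g<c_i$. If the bars are infinite, the first number is less than $-\delta$ for the same reason, and again $c_j-g<c_i$. So $P_{FS}$ is contracting. The same argument with (\ref{Q}) in place of (\ref{P}) applies to $Q_{SF}$.

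If $K_C=0$ then $R=0$. Otherwise the bars of $S$ are long. Let $h,i\in S$ have $R_{hi}\neq0$. By (\ref{R}) the bar $h$ is finite, and hence so is $i$. As both have length greater than $2\delta$,
\[ c_h-\nu(R_{hi})<b_h-\delta-\nu(R_{hi})\leq a_i+\delta<c_i. \]
So $R_{SS}$ is contracting as well.
\end{proof}

\section{Proof of converse stability}\label{convsect}

The other direction is the direct construction of \cite[Section 10]{UZ}.

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{main}]
Suppose that matchings as in (i) or (ii) are given in all degrees. In case (ii), count the bars of length zero as unpaired. We use the orthogonal bases of $C_*$ and $D_*$ from Lemma \ref{normal}. For each matched pair $(i,j)$, multiply $x_j$ (and $y_j$, if $j$ is finite) by a suitable $T^g$ to arrange that $|a_i-a_j|\leq\delta$ and, in the finite case, $|b_i-b_j|\leq\delta$. Set
\[ \Phi x_i=x_j,\quad\Psi x_j=x_i,\qquad\text{and in the finite case}\qquad\Phi y_i=y_j,\quad\Psi y_j=y_i. \]
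Let $\Phi$ and $\Psi$ vanish on the basis vectors of unpaired bars. These are chain maps of shift at most $\delta$.

Each unpaired bar $i$ of $C_*$ has $b_i\leq a_i+2\delta$. Set $K_Cx_i=-y_i$ for these bars, and let $K_C$ vanish on all other basis vectors. Then $K_C$ has shift at most $2\delta$. Both $\Psi\Phi-1$ and $\partial K_C+K_C\partial$ act as $0$ on the basis vectors of paired bars and as $-1$ on those of unpaired bars, so they are equal. Defining $K_D$ in the same way gives a $\delta$-quasiequivalence. In case (i) no bar is unpaired, so it is a $\delta$-isomorphism.
\end{proof}

\section{The classification and isometry theorems}\label{classsect}

\begin{proof}[Proof of Theorems A and B]
Take $\delta=0$. Two bars are $0$-close exactly when they are equal, and every bar of a concise barcode is long. So a perfect $0$-matching of verbose barcodes, or a $0$-matching of concise barcodes, exists exactly when the two multisets coincide.

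Apply Theorem \ref{main}(i) to the identity map of $C_*$, using one choice of singular value decompositions in the domain and another in the target. This shows that the verbose barcode, and hence the concise barcode, is independent of the choice. Parts (i) and (ii) of Theorem \ref{main} now become Theorems A and B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isometry}]
By Theorem \ref{main}(ii), a $\delta$-quasiequivalence gives a $\delta$-matching in every degree, so $d_B\leq d_Q$. If $\delta>d_B$ then every degree has a $\delta$-matching, so the same theorem gives $d_Q\leq\delta$. Hence $d_Q\leq d_B$.
\end{proof}

\begin{remark}
If $\Gamma$ is a dense proper subgroup of $\R$, distinct concise barcodes can be at bottleneck distance zero. Theorem B is then not a formal consequence of Theorem \ref{isometry}. One argument covers both because Lemma \ref{key} works with exact translations $g=\nu(P_{ji})\in\Gamma$ and never passes to an infimum.
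\end{remark}

\begin{remark}
The proofs use only that $\Lambda$ is a field with a valuation whose value group is $\Gamma\leq\R$, with $T^g$ standing for any element of valuation $g$. So the theorems hold over every such field, complete or not.
\end{remark}

\begin{thebibliography}{CdSGO16}

\bibitem[B94]{Bar} S. Barannikov. \emph{The framed Morse complex and its invariants}. Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem[BL15]{BL} U. Bauer and M. Lesnick. \emph{Induced matchings and the algebraic stability of persistence barcodes}. J. Comput. Geom. \textbf{6} (2015), no. 2, 162--191.

\bibitem[Be26]{BB} O. Ben-Bassat. \emph{Harmonic norms on quiver representations over non-Archimedean fields}. arXiv:2610.01694.

\bibitem[Bj21]{Bj} H. B. Bjerkevik. \emph{On the stability of interval decomposable persistence modules}. Discrete Comput. Geom. \textbf{66} (2021), 92--121. arXiv:1609.02086.

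\bibitem[BP25]{BP} N. Broomhead and M. Pirashvili. \emph{An isometry theorem for persistent homology of circle-valued functions}. arXiv:2506.02999.

\bibitem[CdSGO16]{CSGO} F. Chazal, V. de Silva, M. Glisse, and S. Oudot. \emph{The structure and stability of persistence modules}. SpringerBriefs in Mathematics, Springer, 2016.

\bibitem[CEH07]{CEH} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer. \emph{Stability of persistence diagrams}. Discrete Comput. Geom. \textbf{37} (2007), 103--120.

\bibitem[GZ24]{GZ} X. Gao and M. Zhao. \emph{Isometry theorem for continuous quiver of type $\tilde{A}$}. arXiv:2412.12462.

\bibitem[H35]{Hall} P. Hall. \emph{On representatives of subsets}. J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem[Ke10]{Ked} K. Kedlaya. \emph{$p$-adic differential equations}. Cambridge Stud. Adv. Math. \textbf{125}, Cambridge University Press, 2010.

\bibitem[MZ23]{MZ} F. M\'emoli and L. Zhou. \emph{Ephemeral persistence features and the stability of filtered chain complexes}. SoCG 2023, LIPIcs \textbf{258}, Article 51. arXiv:2208.11770.

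\bibitem[Mo26]{Moy} M. Moy. \emph{Matrix algebra for persistence modules yields a proof of the isometry theorem}. arXiv:2608.18517.

\bibitem[U08]{U08} M. Usher. \emph{Spectral numbers in Floer theories}. Compositio Math. \textbf{144} (2008), 1581--1592.

\bibitem[UZ16]{UZ} M. Usher and J. Zhang. \emph{Persistent homology and Floer-Novikov theory}. Geom. Topol. \textbf{20} (2016), 3333--3430. arXiv:1502.07928.

\bibitem[ZC05]{ZC} A. Zomorodian and G. Carlsson. \emph{Computing persistent homology}. Discrete Comput. Geom. \textbf{33} (2005), 249--274.

\end{thebibliography}
\end{document}
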